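\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\dfat}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
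\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[First integrals of Calogero-Moser systems]{The algebra of first integrals of Calogero-Moser systems associated with the cyclic quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fairon and G\"orbe proved that the Calogero-Moser systems of the cyclic quiver are maximally superintegrable. We study the algebra of all their polynomial first integrals. Without spin, we determine it for every number of vertices and particles and every Hamiltonian $\tr Y^{mi}$, and give a finite set of generators. With spin, the same construction gives finitely many integrals that cut out each trajectory along which the Lax matrix is not nilpotent. However, we prove that the full algebra need not be finitely generated. Spin Calogero-Moser flows thus provide counterexamples to Hilbert's fourteenth problem.
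\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian on a symplectic manifold of dimension $2N$ is \emph{maximally superintegrable} if it has $2N-1$ functionally independent first integrals. This count does not determine the symmetry algebra of the system, which consists of all its first integrals. For the isotropic oscillator, the quadratic integrals generate all the polynomial ones, and one may hope for a finite description of this kind in other examples.

Chalykh and Silantyev \cite{CS} attached spin Calogero-Moser (CM) systems to the cyclic quiver. Fairon and G\"orbe \cite{FG} showed that they are maximally superintegrable, by exhibiting enough first integrals that are independent at a generic point. We take up the next question:
\begin{quote}
\emph{What are all the first integrals of these systems, and do finitely many generate the rest?}
\end{quote}
The answer depends on the spin variables.

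Let us recall some earlier work. Superintegrability of the rational CM system is due to Wojciechowski \cite{Woj}. The algebras formed by integrals of his type were studied by Kuznetsov \cite{Ku}, by Caseiro, Fran\c{c}oise and Sasaki \cite{CFS}, and recently by Drozdov, Gubbiotti and Latini \cite{DGL}. For the quadratic Hamiltonian, further integrals come from conformal symmetry \cite{HKL} and from Dunkl angular momenta \cite{FH}. To our knowledge, the full algebra had not been determined for the higher Hamiltonians, even in type $A$. The flows are actions of the additive group, so finite generation is an instance of Hilbert's fourteenth problem. Counterexamples to that problem go back to Nagata \cite{Na}; see \cite{Ro,DF} for the additive group, and \cite{To,Te} for linear actions of its powers. We know of no earlier one given by a Calogero-Moser flow.

We now state the results, using notation explained in Section \ref{S:CM}. The phase space $\CM$ depends on the number $m$ of vertices, the number $n$ of particles and a framing $\dfat=(d_s)$. It parametrises matrices $X,Y$ and spin variables $V_s,W_s$, and it has dimension $2n|\dfat|$. The non-spin case is $|\dfat|=1$. Fix $i\geq1$ and put
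\[
k=mi,\qquad h=\tfrac1k\tr Y^k,\qquad \II=\{F\in\CC[\CM]\mid \{h,F\}=0\}.
\]
The flow of $h$ is $X\mapsto X+tY^{k-1}$. It preserves the tensor
\begin{equation}\label{Eq:Pi}
\Pi=X\otimes Y^{k-1}-Y^{k-1}\otimes X,
\end{equation}
which is a matrix analogue of angular momentum. Let $\TT\subset\II$ be the algebra of gauge invariant polynomials in the entries of $\Pi,Y,V_s,W_s$. It is finitely generated. Our first result is a global form of the main theorem of \cite{FG}.

\begin{thm}\label{Thm:A}
Let $m,n,i,\dfat$ be arbitrary.
\begin{enumerate}
\item[a)] If $F\in\II$ and $j\geq i$, then $(\tr Y^{mj})^NF\in\TT$ for some $N$.
\item[b)] At every point of $\CM$ where $Y$ is not nilpotent, the differentials of the elements of $\TT$ span a space of dimension $2n|\dfat|-1$, and the level set of $\TT$ through the point is a single trajectory.
\end{enumerate}
\end{thm}

The next two theorems are our main results. On $\VV^{\otimes n}$, where $\VV$ is the space on which $X$ and $Y$ act, write $Y_{(a)}$ for $Y$ acting in the factor $a$, and $\Pi_{(ab)}$ for $\Pi$ acting in the factors $a\neq b$.

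\begin{thm}\label{Thm:B}
Let $|\dfat|=1$, and let $m,n,i$ be arbitrary. Then $\II=\TT$. This algebra is spanned by the traces over $\VV^{\otimes n}$ of words in the operators $\Pi_{(ab)}$ and $Y_{(a)}$. It is generated by the traces of words of length at most $m^nn!$.
\end{thm}

\begin{thm}\label{Thm:C}
Let $m\geq4$, $mi\geq5$, $n\geq 9i$, and $d_s\geq n$ for all $s$. Then $\II$ is not Noetherian. In particular, it is not finitely generated.
\end{thm}

Thus, for general spin, the denominators in Theorem \ref{Thm:A} a) cannot be removed by adding finitely many integrals to $\TT$. For $m\geq5$ this already happens for the lowest Hamiltonian $\tr Y^m$.

The idea behind Theorem \ref{Thm:C} is to find a family of trajectories lying over an elliptic curve, on which first integrals become sections of line bundles. A line bundle of infinite order then obstructs finite generation, as in the example of Rees \cite{Re}. The main work is to locate such a family and to construct infinitely many first integrals that do not vanish on it.

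Section \ref{S:CM} describes the phase space and proves Theorem \ref{Thm:A}. Section \ref{S:nonspin} proves Theorem \ref{Thm:B}. Section \ref{S:spin} treats the spin case and reduces Theorem \ref{Thm:C} to a flow on $5\times5$ matrices, which is analysed in Section \ref{S:model}. Section \ref{S:end} lists the cases left open. We work over $\CC$ throughout.

\section{Calogero-Moser systems for the cyclic quiver}\label{S:CM}

\subsection{Description of the space}

Let $m,n\geq1$ and $I=\Z/m\Z$. Fix integers $d_s\geq0$ for $s\in I$, with $d_0\geq1$, and put $|\dfat|=\sum_sd_s$. Let $\VV=\bigoplus_{s\in I}\VV_s$ with $\VV_s=\CC^n$, and consider the subspaces
\[
\XX=\bigoplus_s\Hom(\VV_{s+1},\VV_s),\qquad \YY=\bigoplus_s\Hom(\VV_s,\VV_{s+1})
\]
of $\End(\VV)$. Take $X=(X_s)\in\XX$, $Y=(Y_s)\in\YY$, $W_s\in\Mat_{n\times d_s}$ and $V_s\in\Mat_{d_s\times n}$ subject to
\begin{equation}\label{Eq:Mom}
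X_sY_s-Y_{s-1}X_{s-1}-W_sV_s=\lambda_s\Id_n,\qquad s\in I.
\end{equation}
The gauge group $G=\prod_s\mathrm{GL}(\VV_s)$ acts on $X,Y$ by conjugation and sends $(W_s,V_s)$ to $(g_sW_s,V_sg_s^{-1})$. We impose the usual regularity conditions
\[
|\lambda|:=\sum_s\lambda_s\neq0,\qquad \lambda_r+\dots+\lambda_s\notin\Z|\lambda|\quad(1\leq r\leq s\leq m-1).
\]
They imply that every $\lambda_s$ is nonzero. The space $\CM$ of orbits of solutions of \eqref{Eq:Mom} is then a smooth irreducible affine symplectic variety of dimension $2n|\dfat|$, see \cite{CB,CS}. Its regular functions are the restrictions of $G$-invariant polynomials.

Put $Z=Y^{k-1}\in\XX$. As noted in \cite{FG}, the flow of $h$ is induced by
\begin{equation}\label{Eq:Flow}
(X,Y,V_s,W_s)\mapsto(X+tZ,Y,V_s,W_s).
\end{equation}
It fixes $\Pi$, so $\TT\subset\II$. By classical invariant theory \cite{We}, the algebra $\TT$ is finitely generated, and it is spanned by the complete contractions of products of blocks of $\Pi,Y,V_s,W_s$.

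\subsection{Superintegrability}

We use the local slice construction for additive group actions, see e.g.\ \cite{Fr}.

\begin{proof}[Proof of Theorem \ref{Thm:A}]
Fix $j\geq i$, and put $\tau=\tr Y^{mj}$ and $\theta=\tr XY^{m(j-i)+1}$. Along the flow, $\dot\theta=\tau$. The partial trace of $\Pi\,(1\otimes Y^{m(j-i)+1})$ over the second factor is $X'=\tau X-\theta Z$. Substituting
\[
X=\tau^{-1}X'+(\theta/\tau)Z
\]
in an invariant polynomial $F$ gives $F=\sum_rF_r\,(\theta/\tau)^r$ with $F_r\in\TT[\tau^{-1}]$. Along each trajectory the $F_r$ are constant, while $\theta/\tau$ moves with unit speed. So this expansion is unique, and $F$ is a first integral exactly when $F=F_0$. This proves a).

It also shows that $\CC[\CM][\tau^{-1}]$ is a polynomial ring in $\theta/\tau$ over $\TT[\tau^{-1}]$. Hence
\[
\{\tau\neq0\}\cong\operatorname{Spec}\TT[\tau^{-1}]\times\CC,
\]
and the flow translates the second factor. The first factor is smooth because $\CM$ is. Thus b) holds wherever $\tau\neq0$. If $Y$ is not nilpotent, then $\tr Y^{mj}\neq0$ for some $j\geq i$.
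\end{proof}

\section{Non-spin case}\label{S:nonspin}

In this section $\dfat=(1,0,\dots,0)$.

\subsection{Local description}

For $x,y\in\CC^n$, let $X(x)\in\XX$ and $Y(y)\in\YY$ have all their blocks equal to $\diag(x)$ and $\diag(y)$ respectively. Call $x$ \emph{regular} if the $x_j^m$ are nonzero and distinct. Write $\one=(1,\dots,1)^T$.

For regular $x$, the solutions of \eqref{Eq:Mom} with $X=X(x)$ and $W_0=\one$ are
\begin{equation}\label{Eq:Ch1}
X=X(x),\quad Y=Y(y)+R(x),\quad W_0=\one,\quad V_0=-|\lambda|\one^T\qquad(y\in\CC^n).
\end{equation}
Here $R$ is rational, homogeneous of degree $-1$, and has no pole at regular points, see \cite[\S2.1]{FG}. Indeed, summing the diagonal entries of \eqref{Eq:Mom} over $s$ gives $V_0$. The same entries fix $(Y_s)_{jj}$ up to a constant independent of $s$. For $j\neq l$, the entries $(Y_s)_{jl}$ solve a linear system with determinant $\pm(x_j^m-x_l^m)$. In the same way, for regular $y$ the solutions with $Y=Y(y)$ and $W_0=\one$ are
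\begin{equation}\label{Eq:Ch2}
X=X(x)+R'(y),\quad Y=Y(y),\quad W_0=\one,\quad V_0=-|\lambda|\one^T\qquad(x\in\CC^n).
\end{equation}

The map to $\CM$ defined by \eqref{Eq:Ch2} has finite fibres: the spectrum of $Y$ leaves finitely many choices for $y$, and the functions $\tr XY^{mj+1}$ then determine $x$. So its image is dense. A nonzero $F\in\CC[\CM]$ therefore becomes a nonzero polynomial in $x$ with coefficients rational in $y$. We call its degree in $x$ the \emph{order} of $F$, and its top homogeneous part the \emph{symbol} $\sigma(F)$.

Let $\Gamma=\Z_m\wr S_n$ act by permuting the pairs $(x_j,y_j)$ and by $(x_j,y_j)\mapsto(\zeta_jx_j,\zeta_j^{-1}y_j)$, where $\zeta_j^m=1$. The next lemma is a form of the PBW property of \cite{EG}. We prove it directly by comparing the two charts at infinity, as in the scattering theory of \cite{Ru}.

\begin{lem}\label{Lem:Sym}
For every nonzero $F\in\CC[\CM]$ we have $\sigma(F)\in\CC[x,y]^\Gamma$.
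\end{lem}

\begin{proof}
The gauge transformations $g_s=\diag(\zeta_j^{-s})$ and the simultaneous permutations fix $W_0=\one$. They realise each $\gamma\in\Gamma$ on the pair $(X(x),Y(y))$. So they send the point \eqref{Eq:Ch2} with parameters $(x,y)$ to the one with parameters $(\gamma x+r(y),\gamma y)$, for some $r$ independent of $x$. Hence $\sigma(F)$ is $\Gamma$-invariant.

Now let $x$ and $y$ be regular, and let $P_t$ be the point \eqref{Eq:Ch1} with parameters $(tx,y)$. At $P_t$ we have $Y=Y(y)+t^{-1}R(x)$. The map
\[
G\times\CC^n\to\YY\times\CC^n,\qquad (g,y')\mapsto(gY(y')g^{-1},g_0\one),
\]
is locally biholomorphic at $(1,y)$. Indeed, the dimensions agree. Moreover, $[\xi,Y(y)]+Y(\eta)=0$ forces $\eta=0$ and forces the $\xi_s$ to be equal diagonal matrices, which vanish if $\xi_0\one=0$. So, as $t\to\infty$, a gauge transformation $1+O(t^{-1})$ brings $P_t$ to the form \eqref{Eq:Ch2} with parameters $(tx+O(1),\,y+O(t^{-1}))$. If $F$ has order $d$, it follows that
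\[
\sigma(F)(x,y)=\lim_{t\to\infty}t^{-d}F(P_t).
\]
By \eqref{Eq:Ch1}, $F(P_t)$ is a Laurent polynomial in $t$ with coefficients in $\CC(x)[y]$. Therefore $\sigma(F)\in\CC(x)[y]\cap\CC(y)[x]=\CC[x,y]$.
\end{proof}

\subsection{All first integrals}

We need the following classical fact.

\begin{lem}\label{Lem:FFT}
The polynomials in $x_1,z_1,\dots,x_N,z_N$ that are invariant under $x\mapsto x+tz$ are generated by the $z_a$ and the $x_az_b-x_bz_a$.
\end{lem}

\begin{proof}
These transformations form the stabiliser in $\mathrm{SL}_2$ of a vector $e\in\CC^2$, whose orbit is $\CC^2\setminus\{0\}$. So their invariants are the $\mathrm{SL}_2$-invariants of $N+1$ vectors, with the last vector set equal to $e$. The latter are generated by determinants \cite{We}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
Put $z_j=y_j^{k-1}$ and $\pi_{jl}=x_jz_l-x_lz_j$. In the chart \eqref{Eq:Ch2} the flow is $x\mapsto x+tz$. Its invariants in $\CC[x,y]$ form the algebra $\CC[y,\pi]$. For $k=1$ this is clear. For $k\geq2$ it follows from Lemma \ref{Lem:FFT}, since $\CC[x,y]$ is free over $\CC[x,z]$ with a basis of monomials in $y$. The generator $\sum_jz_j\partial_{x_j}$ of the flow is homogeneous in $x$, so it kills the symbol of a first integral. By Lemma \ref{Lem:Sym},
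\begin{equation}\label{Eq:Upper}
\sigma(F)\in\CC[y,\pi]^\Gamma\qquad\text{for }0\neq F\in\II.
\end{equation}

We show that every such symbol comes from traces of words. Let $\mu$ be a monomial in the letters $y_a,\pi_{ab}$, with $1\leq a\neq b\leq N\leq n$, having $d$ factors $\pi_{ab}$. Order its factors arbitrarily, replace them by $Y_{(a)},\Pi_{(ab)}$, and let $T_\mu$ be the trace over $\VV^{\otimes N}$. Adding unused tensor factors only multiplies $T_\mu$ by a nonzero constant.

In the chart \eqref{Eq:Ch2}, $T_\mu$ has degree at most $d$ in $x$. Its part of degree $d$ is found by replacing $X$ with $X(x)$. The matrices $X(x)$ and $Y(y)$ are simultaneously diagonalisable, with joint eigenvalues $(\zeta x_j,\zeta^{-1}y_j)$, $\zeta^m=1$. Viewing $\mu$ as a function of $N$ pairs, this part is therefore
\[
S_\mu=\sum_{j_1,\dots,j_N}\ \sum_{\zeta_1,\dots,\zeta_N}
\mu\big((\zeta_1x_{j_1},\zeta_1^{-1}y_{j_1}),\dots,(\zeta_Nx_{j_N},\zeta_N^{-1}y_{j_N})\big).
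\]
Take $N=n$. The terms with distinct $j_a$ add up to $\sum_{\gamma\in\Gamma}\gamma\cdot\mu$. By inclusion-exclusion, this is a linear combination of the sums in which prescribed equalities $j_a=j_b$ are imposed. Suppose $j_a=j_b$ and $\zeta_b=\xi\zeta_a$. Since $m$ divides $k$, the values of $x,z,y$ in slot $b$ are those in slot $a$ multiplied by $\xi,\xi,\xi^{-1}$. Hence each of these sums is zero or a multiple of some $S_{\mu'}$, where $\mu'$ arises from $\mu$ by identifying indices. In particular, $\mu'$ has the same length and the same $d$ as $\mu$.

So $\sum_\gamma\gamma\cdot\mu$, if nonzero, is the symbol of a linear combination of traces of words of the same length as $\mu$. These averages span $\CC[y,\pi]^\Gamma$. By \eqref{Eq:Upper}, we can lower the order of any $F\in\II$ by subtracting such traces. By induction they span $\II$, and they belong to $\TT$.

Finally, $\Gamma$ acts linearly on the span of the $y_j$ and $\pi_{jl}$. By Noether's bound, the averages of monomials of length at most $|\Gamma|=m^nn!$ generate $\CC[y,\pi]^\Gamma$. Symbols are multiplicative, so the same induction gives the last claim.
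\end{proof}

\begin{exmp}
The integrals $C^{m,i}_{j,l}$ of \cite{FG} are the traces of $\Pi_{(12)}Y_{(1)}^{mj+1}Y_{(2)}^{ml+1}$ over $\VV^{\otimes2}$. For $n\geq2$ and $k\geq3$, they do not generate $\II$ together with the $\tr Y^{mj}$. Indeed, take the point \eqref{Eq:Ch1} with parameters $(t^{k-1}x,y/t)$ and let $t\to\infty$. Then $\Pi$ converges and $Y\to0$, so all these integrals tend to $0$. On the other hand, $\tr\Pi^{2m}$ tends to the nonconstant function $m^2\sum_{j,l}\pi_{jl}^{2m}$.
\end{exmp}

\section{Spin case}\label{S:spin}

\subsection{Hamiltonians of degree at most two}

These are covered by the usual $\mathrm{SL}_2$ argument, cf.\ \cite{HKL}.

\begin{prop}\label{Pr:Quad}
If $k\leq2$, then $\II=\TT$ for all $n$ and $\dfat$.
\end{prop}

\begin{proof}
For $k=1$, repeat the proof of Theorem \ref{Thm:A} with $\theta=\tr X$ and $\tau=n$. For $k=2$ we have $\XX=\YY$. The group $\mathrm{SL}_2$ acts linearly on the pair $(X,Y)$, commutes with $G$, preserves \eqref{Eq:Mom} and contains the flow. By complete reducibility for $G\times\mathrm{SL}_2$, a first integral lifts to a polynomial invariant under both $G$ and \eqref{Eq:Flow}. By Lemma \ref{Lem:FFT}, the lift is a polynomial in $\Pi,Y,V_s,W_s$. Averaging this expression over $G$ finishes the proof.
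\end{proof}

\begin{rem}
For $m\leq2$, the harmonic Hamiltonian $H_\omega=\frac12\tr(Y^2+\omega^2X^2)$ is shown in \cite{FG} to be maximally superintegrable for generic $\omega$. This extends to all $\omega\neq0$, because the symplectomorphism $(X,Y)\mapsto(cX,c^{-1}Y)$ pulls $H_\omega$ back to $c^{-2}H_{c^2\omega}$. The flow factors through an algebraic action of $\CC^\times$, so its algebra of first integrals is finitely generated.
\end{rem}

\subsection{Failure of finite generation}

We deduce Theorem \ref{Thm:C} from the following result, which is proved in Section \ref{S:model}.

\begin{prop}\label{Pr:Model}
Let $E$ be the vector space of triples $(A,B,X)$ of $5\times5$ matrices with
\[
A_{54}=A_{55}=0,\qquad B_{45}=B_{55}=0.
\]
Let $K\subset\CC[E]$ be the algebra of invariants of the flow $X\mapsto X+tBA$. If $\varphi\in K$ and $\varphi(0)\neq0$, then $K[\varphi^{-1}]$ is not Noetherian.
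\end{prop}

From now on, $m,i,n,\dfat$ are as in Theorem \ref{Thm:C}. We first use the spins to remove the constraint \eqref{Eq:Mom}. For an affine subspace $\Sl\subset\YY$, let $\JJ_\Sl$ be the algebra of polynomials on $\XX\times\Sl$ that are invariant under $X\mapsto X+tY^{k-1}$. It contains
\[
\Delta=\prod_{s\in I}\det(X_sY_s-Y_{s-1}X_{s-1}-\lambda_s\Id_n).
\]

\begin{lem}\label{Lem:Unred}
If $\II$ is Noetherian, then so is $\JJ_\YY[\Delta^{-1}]$.
\end{lem}

\begin{proof}
Let $W'_s$ consist of the first $n$ columns of $W_s$, and $V'_s$ of the first $n$ rows of $V_s$. Denote the remaining parts by $W_s'',V_s''$. The function $\Delta'=\prod_s\det(V'_sW'_s)$ belongs to $\II$. Where $\Delta'\neq0$, each $G$-orbit has a unique point with all $W'_s=\Id_n$. At that point, \eqref{Eq:Mom} reads
\[
V'_s=X_sY_s-Y_{s-1}X_{s-1}-\lambda_s\Id_n-W''_sV''_s.
\]
Thus $X,Y,V'',W''$ are free coordinates on $\{\Delta'\neq0\}\subset\CM$, and the flow is still given by \eqref{Eq:Flow}. So $\II[1/\Delta']=\JJ_\YY[V'',W''][1/\Delta']$. Setting $V''=W''=0$ maps this ring onto $\JJ_\YY[\Delta^{-1}]$.
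\end{proof}

Next we pass to a transversal slice. Let $\mathfrak g$ be the Lie algebra of $G$.

\begin{lem}\label{Lem:Slice}
Let $Y^\circ\in\YY$, let $\YY=[\mathfrak g,Y^\circ]\oplus\mathfrak s$, and put $\Sl=Y^\circ+\mathfrak s$. If $\JJ_\YY[\Delta^{-1}]$ is Noetherian, then so is $\JJ_\Sl[(\phi\Delta)^{-1}]$ for some $\phi\in\CC[\Sl]$ with $\phi(Y^\circ)\neq0$.
\end{lem}

\begin{proof}
The action map $G\times\Sl\to\YY$ is a submersion at $(1,Y^\circ)$. By equivariance it is smooth, hence flat, on $G\times\Sl_\phi$, where $\Sl_\phi=\{\phi\neq0\}$ for a suitable $\phi$. The ring $\JJ_\YY[\Delta^{-1}]$ is the kernel of a $\CC[\YY]$-linear derivation of $\CC[\XX\times\YY][\Delta^{-1}]$. Tensor it with $\CC[G\times\Sl_\phi]$ over $\CC[\YY]$. The result is Noetherian by Hilbert's basis theorem. By flatness, it is the ring of invariants of the flow
\[
(X,g,Y)\mapsto(X+t\,gY^{k-1}g^{-1},g,Y)
\]
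on the part of $\XX\times G\times\Sl_\phi$ where $\Delta(X,gYg^{-1})\neq0$. In the coordinates $(g^{-1}Xg,g,Y)$, this ring is $\CC[G]\otimes\JJ_\Sl[(\phi\Delta)^{-1}]$. Evaluation at $g=1$ maps it onto the second factor.
\end{proof}

We now choose $Y^\circ$. A \emph{string} $[a,b)$ is a list of basis vectors $e_a,\dots,e_{b-1}$ with $e_t\in\VV_{t\bmod m}$, on which $Y^\circ e_t=e_{t+1}$ for $t<b-1$ and $Y^\circ e_{b-1}=0$. We call the integer $t$ the \emph{degree} of $e_t$. We take the following strings, and attach to each of them an auxiliary number $\epsilon$.
\[
\begin{array}{c|cccccc|cc}
\text{string}&[0,1)&[0,2)&[1,4)&[2,3)&[3,k)&[4,k)&[2,k+1)&[4,k+3)\\ \hline
\text{copies}&2&3&4&1&3&2&2&2\\
\epsilon&0&0&0&0&0&0&1/2&3/4
\end{array}
\]
The strings with $\epsilon=0$ form the \emph{core}. It has $7$ vectors in each of the degrees $1$ and $3$, and $5$ in every other degree from $0$ to $k-1$. The last two types have length $k-1$, and lack one vector in $\VV_1$ and in $\VV_3$ respectively. So the table puts $9i$ vectors in every $\VV_s$. To reach $n$, we add $n-9i$ copies of
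\begin{itemize}
\item $[0,m)$ with $\epsilon=-1/4$, if $i\geq2$;
\item both $[0,1)$ with $\epsilon=-1/4$ and $[1,m)$ with $\epsilon=1/4$, if $i=1$.
\end{itemize}
All strings have length less than $k$.

By Arnold's normal form \cite{Ar}, a complement to $[\End(\VV),Y^\circ]$ in $\End(\VV)$ is spanned by the following matrix units. For each ordered pair of strings $[a,b)$, $[a',b')$, possibly equal, take the units sending the last vector $e_{b-1}$ of the first string to one of the first $\min(b-a,b'-a')$ vectors of the second. Writing the target as $e'_{b-\nu}$, this condition becomes
\begin{equation}\label{Eq:nu}
\max(a-a',\,b-b')<\nu\leq b-a'.
\end{equation}
The decomposition respects the $I$-grading of $\End(\VV)$. Hence the units with $m\mid\nu$ span a complement $\mathfrak s$ to $[\mathfrak g,Y^\circ]$ in $\YY$.

Define the \emph{height} of any matrix unit $e_t\mapsto e'_{t'}$ to be $t+1-t'+\epsilon'-\epsilon$. The units occurring in $Y^\circ$ have height $0$, and those in $\mathfrak s$ have height $\nu+\epsilon'-\epsilon$.

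\begin{lem}\label{Lem:Height}
The units spanning $\mathfrak s$ have nonnegative height. Those of height zero are the units with $\nu=0$ between core strings of the types
\begin{equation}\label{Eq:Arrows}
\begin{gathered}
[0,1)\to[1,4),\qquad [0,2)\to[1,4),\qquad [0,2)\to[2,3),\\
[1,4)\to[3,k),\qquad [1,4)\to[4,k),\qquad [2,3)\to[3,k).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
All strings start in degrees between $0$ and $4$, so \eqref{Eq:nu} gives $\nu>-4\geq-m$. Thus $\nu=0$ or $\nu\geq m$. In the second case the height is positive, since $|\epsilon'-\epsilon|\leq1$.

For $\nu=0$, condition \eqref{Eq:nu} says that $a<a'\leq b<b'$. Then $a'>0$, so $\epsilon'\geq0$. If $\epsilon\leq0$, the height is therefore nonnegative, and it vanishes only when both strings are in the core. The strings with $\epsilon=\frac14,\frac12,\frac34$ have $b=k,\,k+1,\,k+3$ respectively, and all the others have $b\leq k$. So if $\epsilon>0$, then $b<b'$ forces $\epsilon<\epsilon'$. Finally, as $k\geq5$, the pairs of core strings with $a<a'\leq b<b'$ are exactly those in \eqref{Eq:Arrows}.
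\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:C}]
Let $\mathfrak s_0\subset\mathfrak s$ be spanned by the units of height zero, and let $N_t$ be the span of the core vectors of degree $t$. An element $Y\in Y^\circ+\mathfrak s_0$ maps $N_t$ to $N_{t+1}$, and it agrees with $Y^\circ$ on the other strings. So the only possibly nonzero block of $Y^{k-1}$ is $BA:N_0\to N_{k-1}$, where
\[
A=Y^2:N_0\to N_2,\qquad B=Y^{k-3}:N_2\to N_{k-1}.
\]
These three spaces have dimension $5$. By \eqref{Eq:Arrows}, the two entries of $A$ from $[0,1)$ to $[2,3)$ vanish, and so do the two entries of $B$ from $[2,3)$ to $[4,k)$. The other entries of $A$ and $B$ are precisely the coordinates on $\mathfrak s_0$. Hence the subspace
\[
\Hom(N_0,N_{k-1})\times(Y^\circ+\mathfrak s_0)\ \subset\ \XX\times\Sl
\]
is preserved by the flow. After ordering the bases, it is the space $E$ of Proposition \ref{Pr:Model} with its flow, and the origin of $E$ is $(0,Y^\circ)$.

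The coordinate projection $\XX\times\Sl\to E$ also commutes with the flows. To see this, let $Y\in\Sl$. An entry of $Y^{k-1}$ from $N_0$ to $N_{k-1}$ is a sum over chains of $k-1$ matrix units, whose heights add up to zero. By Lemma \ref{Lem:Height}, every unit in such a chain has height zero. So this entry depends only on the projection of $Y$.

It follows that the restriction map $\JJ_\Sl\to K$ is surjective. Suppose that $\II$ is Noetherian. By Lemmas \ref{Lem:Unred} and \ref{Lem:Slice}, so is $K[\varphi^{-1}]$, where $\varphi=(\phi\Delta)|_E$. But $\varphi(0)=\phi(Y^\circ)\prod_s(-\lambda_s)^n\neq0$, contradicting Proposition \ref{Pr:Model}.
\end{proof}

\section{An elliptic curve and computations}\label{S:model}

This section proves Proposition \ref{Pr:Model}. Here $X$ is a $5\times5$ matrix, $Z=BA$, and $a\circ b$ denotes the entrywise product in $\CC^5$.

\subsection{Choice of the curve}

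Let $\psi$ be a trilinear form on $U_0\times U_1\times U_2$, where each $U_j$ has dimension $3$. Inserting a vector in one slot gives a $3\times3$ matrix, whose determinant defines a plane cubic. We call $\psi$ \emph{nondegenerate} if the three cubics are smooth. In that case, inserting a nonzero vector always gives a matrix of rank at least $2$, since a lower rank would produce a singular point.

We use the following known correspondence, see \cite[Table 1, line 14]{BH} and also \cite{ATV}. If $\psi$ is nondegenerate, then
\[
C=\{([a],[b])\in\PP(U_0)\times\PP(U_1)\mid\psi(a,b,\cdot)=0\}
\]
is a smooth curve of genus one, on which $\OO(1,0)$ and $\OO(0,1)$ have degree $3$. Conversely, every genus one curve with two non-isomorphic line bundles of degree $3$ arises in this way.

\begin{lem}\label{Lem:Curve}
There are subspaces $L,L',\Lambda\subset\CC^5$ of dimensions $3,3,2$ with the following properties.
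\begin{enumerate}
\item[a)] A nonzero vector of $L$ or $L'$ has at most two zero entries. A nonzero vector of $\Lambda$ has at most one.
\item[b)] The form $\psi(a,b,c)=\sum_ja_jb_jc_j$ on $L\times L'\times\Lambda^\perp$ is nondegenerate, and $\OO(1,-1)$ has infinite order in $\operatorname{Pic}(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $r\geq1$, triviality of $\OO(r,-r)$ is a closed condition on nondegenerate forms, by semicontinuity. By the correspondence above, it does not hold for all of them.

A general $\psi$ can be written as $\sum_{j=1}^5a_j\otimes b_j\otimes c_j$ with linear forms $a_j,b_j,c_j$. Indeed, the plane of bilinear forms $\psi(\cdot,\cdot,c)$ lies in a general $\PP^4\subset\PP^8$. Such a $\PP^4$ is spanned by its intersection with the Segre fourfold of forms of rank one.

A complex affine space is not a countable union of proper closed subvarieties. So we can choose the $a_j,b_j,c_j$ such that $\psi$ is nondegenerate, $\OO(1,-1)$ has infinite order, and any three members of each of the three families are independent. Define $L,L',\Lambda^\perp$ as the images of $U_0,U_1,U_2$ under $(a_j),(b_j),(c_j)$. Then $\Lambda$ is the space of linear relations among the $c_j$, and a) follows.
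\end{proof}

Fix such subspaces, and identify $U_0,U_1,U_2$ with $L,L',\Lambda^\perp$. The conditions defining $E$ say that the row $e_5^TA$ and the column $Be_5$ lie in given $3$-dimensional spaces. The group $\mathrm{GL}_5$ acts transitively on pairs formed by a hyperplane and a line outside it. Thus a change of bases $(A,B,X)\mapsto(g_1Ag_0^{-1},g_2Bg_1^{-1},g_2Xg_0^{-1})$, which respects the flow, lets us assume that
\[
E=\{(A,B,X)\mid \alpha:=A^T\one\in L,\ \ \beta:=B\one\in L'\}.
\]

\subsection{Restriction of first integrals}

Give the entries of $A,B,X$ the \emph{weights} $(1,0)$, $(0,1)$, $(-1,-1)$. The generator of the flow is homogeneous, so $K$ is $\Z^2$-graded. Let $K_0$ be its part of weight $(0,0)$. Any factor in $\CC[E]$ of a nonzero element of $K$ lies in $K$, because degrees in $t$ add under multiplication.

Consider the $(\CC^\times)^2$-bundle
\[
\widehat C=\{(a,b)\in(L\setminus0)\times(L'\setminus0)\mid a\circ b\in\Lambda\}
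\]
over $C$. Lemma \ref{Lem:Curve} a) shows that $z=a\circ b$ never vanishes on $\widehat C$. It also shows that $\Lambda$ has a basis $p,q$ with $(p_1,p_2)=(1,0)$ and $(q_1,q_2)=(0,1)$. Then $z=z_1p+z_2q$. For $(a,b)\in\widehat C$, the points
\begin{equation}\label{Eq:Traj}
(A,B,X)=(\diag a,\diag b,\diag x),\qquad x\in\Lambda,\quad x_1z_2-x_2z_1=1,
\end{equation}
form one trajectory in $E$. Let $\overline F(a,b)$ be the value of $F\in K$ on it. Choosing $x=p/z_2$ or $x=-q/z_1$ shows that $\overline F$ is a regular function on $\widehat C$. If $F$ has weight $(r,s)$, then $\overline F$ is a section of $\OO(r,s)$ on $C$. This bundle has degree $3(r+s)$, and it is trivial only for $r=s=0$. We obtain the following lemma.

\begin{lem}\label{Lem:Wt}
Let $F\in K$ have weight $(r,s)$. If $(r,s)=(0,0)$, then $\overline F$ is constant. If $(r,s)\neq(0,0)$ and $\overline F\neq0$, then $r+s>0$ and $\overline F$ has a zero. \qed
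\end{lem}

\subsection{A trilinear relation}

The key step is to extend the equations of $C$ to all of $E$.

\begin{lem}\label{Lem:Psi}
There is a trilinear form $\Psi$ on $U_0\times U_1\times U_2$ with coefficients in $K_0$ such that $\overline\Psi=\psi$ and $\Psi(\alpha,\beta,\cdot)=0$ identically on $E$.
\end{lem}

\begin{proof}
Put $u_1=Z_{11}$, $u_2=Z_{22}$ and
\[
\delta=X_{11}u_2-X_{22}u_1,\qquad P=u_2X-X_{22}Z,\qquad Q=X_{11}Z-u_1X.
\]
Then $\delta$ and the entries of $P,Q$ lie in $K_0$, and $u_1P+u_2Q=\delta Z$. From \eqref{Eq:Traj} we get $\overline\delta=1$, $\overline P=\diag p$ and $\overline Q=\diag q$. For $w=(w_1,w_2)$, $a'\in L$ and $b'\in L'$, define a binary quintic and a binary quartic by
\[
f(w)=\det(w_1P+w_2Q),\qquad g_{a',b'}(w)=\delta\,a'^{\,T}\adj(w_1P+w_2Q)\,b'.
\]
Since $\alpha^T\adj(Z)\beta=\one^TA\adj(A)\adj(B)B\one=5\det Z$, we have $g_{\alpha,\beta}(u)=5f(u)$. By Euler's identity, the quartic
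\[
g_{\alpha,\beta}(w)-u_1\partial_{w_1}f(w)-u_2\partial_{w_2}f(w)
\]
vanishes at $w=u$. The polynomials $u_1,u_2$ are non-proportional bilinear forms in $(A,B)$ of rank greater than one, so they are coprime. By Gauss's lemma, the quartic equals $(u_1w_2-u_2w_1)c(w)$ for a cubic $c$ with coefficients in $\CC[E]$. These coefficients are invariant and have weight $(0,0)$. Hence
\begin{equation}\label{Eq:Key}
g_{\alpha,\beta}=u_1\Phi_1+u_2\Phi_2,\qquad \Phi_1=\partial_{w_1}f+w_2c,\quad \Phi_2=\partial_{w_2}f-w_1c,
\end{equation}
where $\Phi_1,\Phi_2$ have coefficients in $K_0$.

The five linear forms $w_1p_l+w_2q_l$ are pairwise independent, by Lemma \ref{Lem:Curve} a). So the products $\prod_{l\neq j}(w_1p_l+w_2q_l)$, $1\leq j\leq5$, form a basis of the binary quartics. We use it to write quartics as column vectors. Then $\overline{g_{a',b'}}=a'\circ b'$, and \eqref{Eq:Key} restricts to
\[
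z_1p+z_2q=z_1\overline\Phi_1+z_2\overline\Phi_2.
\]
The vectors $\overline\Phi_1,\overline\Phi_2$ are constant. The sections $z_1,z_2$ of $\OO(1,1)$ have no common zero, so they are linearly independent. Thus $\overline\Phi_1=p$ and $\overline\Phi_2=q$.

For $l=3,4,5$, let $\Psi_l(a',b')$ be the minor in rows $1,2,l$ of the $5\times3$ matrix $(\Phi_1,\Phi_2,g_{a',b'})$. Then $\Psi_l(\alpha,\beta)=0$ by \eqref{Eq:Key}, while
\[
\overline\Psi_l(a',b')=a'_lb'_l-p_l\,a'_1b'_1-q_l\,a'_2b'_2=\psi(a',b',e_l-p_le_1-q_le_2).
\]
The three vectors $e_l-p_le_1-q_le_2$ form a basis of $\Lambda^\perp$. We take for $\Psi$ the form with components $\Psi_l$ in this basis.
\end{proof}

\subsection{An infinite sequence of first integrals}

On the curve itself, the next recursion is the one behind the point modules of \cite{ATV}. Lemma \ref{Lem:Psi} allows us to run it inside $K$. We read the index of $U_j$ modulo $3$, and we always insert a vector of $U_j$ in the corresponding slot of $\Psi$.

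\begin{lem}\label{Lem:Seq}
For every $j\geq0$ there is $v_j\in K\otimes U_j$ of weight $(1-j,j)$ such that $\overline v_j$ vanishes nowhere on $\widehat C$, and the contraction of $\Psi$ with $v_j$ and $v_{j+1}$ is zero.
\end{lem}

\begin{proof}
Start with $v_0=\alpha$ and $v_1=\beta$. Given $v_j$ and $v_{j+1}$, let $M$ be the $3\times3$ matrix obtained by inserting $v_{j+1}$ in $\Psi$, with rows corresponding to $U_j$. Then $v_j^TM=0$. Since $\overline\Psi=\psi$ is nondegenerate, $\adj\overline M$ vanishes nowhere on $\widehat C$. In particular, $M$ has rank $2$ over $\CC(E)$.

Let $\kappa$ be the greatest common divisor of the components of $v_j$. It is homogeneous, and both $\kappa$ and the components of $v_j/\kappa$ lie in $K$. As $\overline v_j$ has no zero, neither has $\overline\kappa$. By Lemma \ref{Lem:Wt}, $\kappa$ has weight $(0,0)$.

Each row of $\adj M$ lies in the left kernel of $M$, which is spanned by $v_j^T/\kappa$. The components of this vector are coprime, so
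\[
\adj M=v_{j+2}\,(v_j/\kappa)^T
\]
for a vector $v_{j+2}$ with components in $\CC[E]$. This identity shows that the components lie in $K$ and that $\overline v_{j+2}$ has no zero. The weight of $v_{j+2}$ is
\[
2(-j,j+1)-(1-j,j)=(-j-1,j+2).
\]
Finally, $M\adj M=0$ gives $Mv_{j+2}=0$, which is the required relation between $v_{j+1}$ and $v_{j+2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Model}]
Take any set of homogeneous generators of $K$, and fix $j$. Some component of $v_j$ has nonzero restriction to $\widehat C$. Hence so does some monomial in the generators of weight $(1-j,j)$. By Lemma \ref{Lem:Wt}, each factor of this monomial has weight $(0,0)$, or a weight $(r,s)$ with $r+s\geq1$. Since $(1-j)+j=1$, exactly one factor has nonzero weight. So there is a generator of weight $(1-j,j)$ for every $j$, and $K$ is not finitely generated.

The algebra $K$ is also graded by total degree. Let $K_+$ be its ideal of elements vanishing at $0$. Homogeneous lifts of a basis of $K_+/K_+^2$ generate $K$, so this space is infinite-dimensional. It is unchanged by inverting $\varphi$, which acts on it by the nonzero scalar $\varphi(0)$. Therefore the ideal $K_+K[\varphi^{-1}]$ is not finitely generated.
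\end{proof}

\section{Conclusion and outlook}\label{S:end}

The integrals built from the tensor \eqref{Eq:Pi} give all polynomial first integrals when there is no spin or when $k\leq2$. In general, they give all of them after inverting a trace $\tr Y^{mj}$ with $j\geq i$. In the range of Theorem \ref{Thm:C}, no finite list of integrals generates the symmetry algebra, although the system is maximally superintegrable and its flow is explicit.

We have not decided finite generation for the remaining spin systems with $k\geq3$. These are the cases $m\leq3$, which include the higher Gibbons-Hermsen flows \cite{GH}, the case $m=k=4$, and the cases with fewer particles or spins than in Theorem \ref{Thm:C}. For $m\leq3$, the slice used in Section \ref{S:spin} has directions of negative height, so our argument that the projection onto $E$ respects the flow breaks down. It would also be interesting to know whether $\II$ is always finitely generated as a Poisson algebra, and whether Theorem \ref{Thm:C} has a quantum counterpart.

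\end{document}
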